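\documentclass[11pt]{amsart}
\usepackage{mathtools,amssymb,amsfonts,amsthm,amsmath,esint}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\Ler}{\mathbf{P}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\en}[1]{\lvert\!\lvert\!\lvert#1\rvert\!\rvert\!\rvert}
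\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Homogeneous turbulence with fast rotation]{Homogeneous turbulence with fast rotation is linear almost up to the kinetic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional rotating Navier--Stokes and Euler equations in a large periodic box, with statistically homogeneous random data whose energy density is of order one. Wave turbulence theory predicts that, at Rossby number $\ve$, the nonlinearity needs $\ve^{-1}$ turnover times to move energy between Fourier modes. We prove that it needs at least this long, up to an arbitrarily small power. At Reynolds number $\ve^{-1}$, with high probability, the solution is smooth and close to a linear inertial wave field until time $\ve^{-\theta}$, for every $\theta<1$. For the Euler equations, and uniformly in the viscosity, the same holds for every $\theta<\frac15$. The proof propagates a Gaussian domination of the law of the solution and uses no diagrammatic expansion.
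\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behavior, for small Rossby number $\ve$, of solutions to
\begin{equation}\label{intro_eq}
\partial_tu+u\cdot\nabla u+\ve^{-1}e_3\times u+\nabla \pi=\nu\Delta u\;\;\textrm{and}\;\;\nabla\cdot u=0\;\;\textrm{in}\;\;\T_L\times(0,\infty)\;\;\textrm{with}\;\;u(\cdot,0)=u_0,
\end{equation}
on a large torus $\T_L=(\R/2\pi L\Z)^3$. We write $v=\sum_{k\in\Z^3/L}\hat v(k)e^{ik\cdot x}$, and $\norm{\cdot}$ denotes the norm of $L^2(\T_L)$ for the unnormalized Lebesgue measure. For fields of mean zero we set
\[\norm{v}_\mcH^2=\norm{v}^2+\norm{\abs{D}^{-1/2}v}^2.\]
The datum $u_0$ is a random element of the space $V$ of real, divergence-free fields with Fourier support in $\{0<\abs{k}\leq1\}$. We require it to be statistically homogeneous:
\begin{equation}\label{intro_hom}
u_0(\cdot+y)\;\textrm{and}\;u_0\;\textrm{have the same law for every}\;y\in\T_L,
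\end{equation}
and to be a Lipschitz image of a standard Gaussian vector $g$ in some $\R^n$:
\begin{equation}\label{intro_lip}
u_0=\Phi(g)\;\;\textrm{for some}\;\;\Phi\in C^1(\R^n;V)\;\;\textrm{with}\;\;\norm{\Phi(x)-\Phi(x')}_\mcH\leq M\abs{x-x'}.
\end{equation}
The main examples are the usual ensembles of wave turbulence. In these, the Fourier coefficients are independent, are either Gaussian or have uniform random phases, and have size at most $L^{-3/2}\abs{k}^{1/2}$. For such data $M$ is an absolute constant, and the energy per unit volume can be of order one; see Appendix~\ref{sec_data}. The eddy turnover time is then of order one, and the Reynolds number is $\nu^{-1}$.

Let $w$ solve \eqref{intro_eq} with the term $u\cdot\nabla u$ removed and with the same datum. It is a superposition of inertial waves of frequencies $\pm\ve^{-1}k_3/\abs{k}$, and
\begin{equation}\label{intro_linear}\abs{\hat w(k,t)}=e^{-\nu\abs{k}^2t}\abs{\hat u_0(k)}.\end{equation}
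In a box of fixed size, exact resonances keep the dynamics nonlinear on the turnover time as $\ve\rightarrow0$. For homogeneous turbulence, where the spectrum is effectively continuous, the prediction is different: the nonlinear transfer of energy should be postponed to the \emph{kinetic time} $\ve^{-1}$ \cite{Zho1995,Gal2003,CamRubGod2004,BelEtAl2006}. The problem addressed here is to prove that this postponement occurs.

We treat two ranges of parameters. The first contains the scaling $\nu=\ve$, in which viscosity also acts on the kinetic time:
\begin{equation}\label{intro_viscous}
0<\theta<1,\qquad \ve\leq\nu\leq\ve^\theta,\qquad \ve^{-2}\leq L\leq\ve^{-A}.
\end{equation}
The second contains the Euler equations:
\begin{equation}\label{intro_inviscid}
0<\theta<\tfrac15,\qquad 0\leq\nu\leq1,\qquad \ve^{-2/5}\leq L\leq\ve^{-A}.
\end{equation}
In both, $A\geq2$ is arbitrary. Our standing hypothesis is
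\begin{equation}\label{standing}
\textrm{\eqref{intro_hom} and \eqref{intro_lip} hold, together with one of \eqref{intro_viscous} and \eqref{intro_inviscid}.}
\end{equation}

\begin{thm}[cf.\ Theorem~\ref{thm_final} below]\label{thm_main}
Assume \eqref{standing}. There are $\delta>0$, depending only on $\theta$, and $\ve_0>0$, depending only on $\theta$, $A$ and $M$, with the following property. If $\ve\leq\ve_0$ then, with probability at least $1-\exp(-\ve^{-\delta})$, equation \eqref{intro_eq} has a smooth solution on $[0,\ve^{-\theta}]$, and
\[\sup_{0\leq t\leq\ve^{-\theta}}\fint_{\T_L}\abs{u(x,t)-w(x,t)}^2\dd x\leq\ve^\delta.\]
\end{thm}

Three comments on the statement are in order. The first is about the energy spectrum. By \eqref{intro_linear} and Plancherel's theorem, the energy density carried by any set of wave vectors changes on $[0,\ve^{-\theta}]$ only through linear viscous decay, up to a vanishing error. On this time scale there is therefore no cascade to small scales. There is also no transfer toward the plane $\{k_3=0\}$, so the flow does not become two-dimensional.

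The second is about the norm $\mcH$. Adding a nearly constant velocity to the datum sweeps the whole flow along, which produces a difference that grows linearly in time. One cannot expect the linearized flow to be bounded on $L^2$ for this reason. The weight $\abs{k}^{-1/2}$ compensates for the sweeping. As a result, \eqref{intro_lip} admits shell spectra of order $\abs{k}^3$ near the origin. This includes Batchelor's $\abs{k}^4$ spectrum but not Saffman's $\abs{k}^2$ spectrum.

The third is about what is not proved. The range $\theta<1$ in \eqref{intro_viscous} is the largest allowed by the kinetic prediction. However, we do not derive the kinetic equation, and we do not show that a transfer takes place at time $\ve^{-1}$. The exponent $\frac15$ in \eqref{intro_inviscid} is not expected to be optimal in large boxes.

\subsection{Elements of the proof.}
The Sobolev norms of the solution are of order $L^{3/2}$, and linear waves do not decay, so there is no small norm to start from. What is small is the time average of the interaction with $u$. Measure time in wave periods, and let $W(t)$ be the linear wave group. We control, roughly, the operators
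\[\int_IW(-t)\,u(t)\,W(t)\dd t,\]
where $u(t)$ acts by multiplication. If $u$ is a Gaussian linear wave, the noncommutative Khintchine inequality and a count of near-resonances bound these operators by about $\abs{I}^{1/2}$ instead of $\abs{I}$.

The proof is a bootstrap between two implications. The first is deterministic: as long as this square-root bound holds, both the high Sobolev norms of $u$ and the linearized flow around $u$ stay under control. The difficulty is that the transport term loses a derivative. Under \eqref{intro_viscous} we use the dissipation to gain half a derivative in time, and then integrate in the manner of Young. Under \eqref{intro_inviscid} we use a commutator estimate on shorter time windows.

The second implication is probabilistic. If the linearized flow is bounded, then $u(t)$ is a Lipschitz function of $g$. By homogeneity its expectation is constant in space, and so it vanishes. The Maurey--Pisier inequality then bounds any seminorm of $u$ by the same seminorm of a Gaussian field. This recovers the square-root bound for the nonlinear solution, with a better constant.

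\subsection{Overview of the literature.}
The slowing of the energy transfer by rotation underlies the phenomenology of Zhou \cite{Zho1995}. Kinetic equations for inertial waves were obtained formally by Galtier \cite{Gal2003}, by Cambon, Rubinstein, and Godeferd \cite{CamRubGod2004}, and by Bellet, Godeferd, Scott, and Cambon \cite{BelEtAl2006}. The difference between discrete and continuous spectra is discussed in \cite{CamRubGod2004}.

The rigorous theory of fast rotation has mainly treated two situations. On a fixed torus, the works of Embid and Majda \cite{EmbMaj1996}, Grenier \cite{Gre1997}, and Babin, Mahalov, and Nicolaenko \cite{BabMahNic1999} lead to a nonlinear resonant system on the turnover time. Randomly forced problems in a fixed domain are treated by Dalibard \cite{Dal2008}, Flandoli and Mahalov \cite{FlaMah2012}, and, on the $\beta$-plane, Kuksin and Maiocchi \cite{KukMai2014}. For data of finite energy on $\R^3$, the waves disperse and become small. This is used in Chemin, Desjardins, Gallagher, and Grenier \cite{CheEtAl2006}, Koh, Lee, and Takada \cite{KohLeeTak2014}, and Guo, Pausader, and Widmayer \cite{GuoPauWid2023}. Neither theory applies to the data considered here, which fill a growing box. We are not aware of an earlier result for \eqref{intro_eq} that follows such data beyond the turnover time.

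For the cubic Schr\"odinger equation, the kinetic time was approached up to a small power by Collot and Germain \cite{ColGer2019} and Deng and Hani \cite{DenHan2021}, and was reached in \cite{DenHan2023}. The closest precedents for Theorem~\ref{thm_main} are the following two. Ma \cite{Ma2022} approaches the kinetic time for a viscous Zakharov--Kuznetsov equation, which also has three-wave resonances and a derivative in the nonlinearity. Deng, Ionescu, and Pusateri \cite{DenIonPus2025} obtain long-time existence for the quasilinear gravity water wave system with random data on a large torus. These works rely on expansions in trees or diagrams.

Several of our tools are borrowed. Black, Drogin, and Hern\'andez \cite{BlaDroHer2025} use the noncommutative Khintchine inequality in place of diagrams for the linear Anderson model. Lemma~\ref{lem_pisier} is the inequality of Maurey and Pisier \cite{Pis1986}. Lemma~\ref{lem_young} is an endpoint form of Young's argument \cite{You1936}, and the treatment of an oscillating velocity as a rough driver in energy estimates is in the spirit of Hofmanov\'a, Leahy, and Nilssen \cite{HofLeaNil2019}.

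\subsection{Organization of the paper.}
Section~\ref{sec_interaction} fixes the notation, defines the seminorm that measures the averaged interaction, and estimates it for Gaussian fields. Section~\ref{sec_det} contains the deterministic estimates. Section~\ref{sec_proof} closes the bootstrap. Appendix~\ref{sec_resonance} counts near-resonances, and Appendix~\ref{sec_data} checks the hypotheses for the standard ensembles.

\section{The averaged interaction}\label{sec_interaction}

Section~\ref{sec_notation} sets up the rescaled equation and lists the standard inequalities that we use. The control seminorm is defined in Section~\ref{sec_seminorm} and is estimated for Gaussian fields in Section~\ref{sec_gauss}.

\subsection{Notation and standard tools}\label{sec_notation}
Let $\Ler$ be the Leray projection and let $\omega(k)=k_3/\abs{k}$. Let $\mcC$ be the skew-adjoint multiplier with symbol $\omega(k)\frac{k}{\abs{k}}\times$, set to zero at $k=0$. On divergence-free fields of mean zero we have $\mcC=\Ler(e_3\times\cdot)$ and
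\[W(t):=e^{-t\mcC}=\sum_{\sigma=\pm}e^{-i\sigma t\omega(D)}\Pi_\sigma,\]
where $\Pi_\pm$ projects onto the eigenspace of $\frac{k}{\abs{k}}\times$ with eigenvalue $\pm i$. From now on we replace $u(\cdot,t)$ by $u(\cdot,\ve t)$, and similarly for $w$. With $\mu=\ve\nu$, the equations become
\begin{equation}\label{eq}
\partial_tu+\mcC u+\ve\Ler(u\cdot\nabla u)=\mu\Delta u\;\;\textrm{and}\;\;w(t)=W(t)e^{\mu t\Delta}u_0,
\end{equation}
and the final time is $t_*=\ve^{-1-\theta}$. The spatial mean of $u$ remains zero. Define
\[(T,\kappa)=\big(t_*,\tfrac{1-\theta}{2}\big)\;\;\textrm{under \eqref{intro_viscous}}\qquad\textrm{and}\qquad(T,\kappa)=\big(\ve^{-2/5},\tfrac15-\theta\big)\;\;\textrm{under \eqref{intro_inviscid}}.\]
In both cases $T\leq\min(t_*,L)$ and $\mu\leq\ve$. Under \eqref{intro_viscous} we also have $\ve^2\leq\mu\leq T^{-1}$ and $\ve T^{1/2}=\ve^\kappa$.

Put $\delta=\kappa/50$. Let $K$ be the largest power of two not exceeding $\ve^{-\delta}$, and let
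\[\Lambda=K^7\;\;\textrm{and}\;\;\ell=\log(1/\ve),\;\;\textrm{so that}\;\;\Lambda^6\ve^\kappa\leq\ve^{8\delta}.\]
Fix an integer $S$ with $\delta(S-5)\geq2A+3$. Constants $c$ and $C$, and those implicit in $\lesssim$, depend only on $\theta$, $A$ and $M$. We always take $\ve$ small in terms of these.

Let $\varphi$ be smooth and radial, with $\mathbf{1}_{B_1}\leq\varphi\leq\mathbf{1}_{B_2}$. For dyadic $N\geq1$ let $P_{\leq N}=\varphi(D/N)$ and $P_{>N}=1-P_{\leq N}$. Set $P_1=P_{\leq1}$, set $P_N=P_{\leq N}-P_{\leq N/2}$ for $N\geq2$, and let $P_{\geq N}=P_N+P_{>N}$. Let $Q$ be the sharp projection onto the frequencies $0<\abs{k}\leq2K$. A \emph{Mikhlin symbol} is a symbol with $\abs{\partial^\alpha m(k)}\lesssim_\alpha\abs{k}^{-\abs{\alpha}}$ for every $\alpha$.

We use two inequalities from analysis. Both are invariant under scaling, and hence uniform in $L$. The first is the Gagliardo--Nirenberg--Moser product estimate
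\begin{equation}\label{moser}
\norm{\partial^\beta v\otimes\partial^\gamma v}\lesssim\norm{\nabla v}_{L^\infty}\norm{\nabla^{\abs{\beta}+\abs{\gamma}-1}v}\;\;\textrm{for}\;\;1\leq\abs{\beta},\abs{\gamma}\leq S.
\end{equation}
The second is the Calder\'on--Coifman--Meyer commutator estimate \cite{CoiMey1978,Tay1991}: for a Mikhlin symbol $m$,
\begin{equation}\label{calderon}
\norm{[m(D),v\cdot\nabla]f}\lesssim\norm{\nabla v}_{L^\infty}\norm{f}.
\end{equation}
We also use the classical local theory of \eqref{eq} (see \cite[Chapter~3]{MajBer2002}; the term $\mcC u$ drops out of all Sobolev energy estimates). Each $u_0\in V$ has a unique maximal smooth solution, which continues as long as its $H^S$-norm is bounded. The set of data in $V$ whose solution exists on a given $[0,t]$ is open. On this finite-dimensional set the solution is a $C^1$ function of the datum, with values in $C([0,t];L^2)$, and its derivative solves
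\begin{equation}\label{linearized}
\partial_tz+\mcC z+\ve\Ler(u\cdot\nabla z+z\cdot\nabla u)=\mu\Delta z.
\end{equation}

Finally, we recall some Gaussian facts \cite[Chapter~3]{LedTal1991}. Let $\Gamma$ be a linear map on $\R^n$ and let $\mathsf N$ be a seminorm on its target. For $q\geq1$ and $h\in\R^n$,
\begin{equation}\label{gauss_1}
\E[\mathsf N(\Gamma g)^q]^{1/q}\lesssim\sqrt q\,\E[\mathsf N(\Gamma g)]\;\;\textrm{and}\;\;\mathsf N(\Gamma h)\lesssim\abs{h}\,\E[\mathsf N(\Gamma g)].
\end{equation}
In particular, a maximum over $\ve^{-C}$ such variables costs a factor $\ell^{1/2}$ in expectation. If the target is a Euclidean space with standard Gaussian vector $\xi$, then
\begin{equation}\label{gauss_2}
\E[\mathsf N(\Gamma g)]\leq\norm{\Gamma}_{\rm op}\E[\mathsf N(\xi)].
\end{equation}
The noncommutative Khintchine inequality \cite[Theorem~4.1.1]{Tro2015} states that, for fixed complex $d_1\times d_2$ matrices $A_i$,
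\begin{equation}\label{nck}
\E\Big[\Big\|\sum_ig_iA_i\Big\|_{\rm op}\Big]^2\leq2\log(d_1+d_2)\max\Big(\Big\|\sum_iA_iA_i^*\Big\|_{\rm op},\Big\|\sum_iA_i^*A_i\Big\|_{\rm op}\Big).
\end{equation}

\subsection{The control seminorm}\label{sec_seminorm}
Let $\mcM$ be the family of the maps
\[v\mapsto(2N)^{-\abs{\beta}}P_N\partial^\beta v_i\;\;\textrm{for dyadic}\;\;1\leq N\leq K,\;\;0\leq\abs{\beta}\leq S,\;\;\textrm{and}\;\;i\in\{1,2,3\}.\]
It has $O(\ell)$ elements. Each is a Fourier multiplier from vector fields to scalars, whose symbol is bounded by one and supported in $\{\abs{p}\leq2K\}$. Let $\vartheta(k)=\min(\abs{k},1)^{1/2}$.

\begin{definition}\label{def_control}
Let $a(s)$ be a time-dependent scalar field, let $I$ be an interval, and let $\sigma,\sigma'$ be signs. We denote by $\mcA_I^{\sigma,\sigma'}(a)$ the operator on $\ell^2((\Z^3/L)\setminus\{0\})$ whose entry in row $k+p$ and column $k$ is
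\[\vartheta(k+p)\vartheta(k)\int_I\hat a(p,s)e^{-is(\sigma\omega(k)-\sigma'\omega(k+p))}\dd s.\]
For a continuous path $v$ of mean-zero vector fields on $[0,t]$ we set
\[\mcN_t(v)=\max_{m\in\mcM}\Big(\sup_{s\leq t}\norm{mv(s)}_{L^\infty}+\max_{\sigma,\sigma'}\sup_{I\subseteq[0,t],\;0<\abs{I}\leq T}\abs{I}^{-1/2}\norm{\mcA_I^{\sigma,\sigma'}(mv)}_{\rm op}\Big).\]
\end{definition}

The seminorm $\mcN_t$ depends only on $Qv$. It is invariant under spatial translations, since these conjugate $\mcA_I^{\sigma,\sigma'}$ by a diagonal unitary operator. The integrand defining $\mcA_I^{\sigma,\sigma'}(a)$ is multiplication by $a(s)$, composed with contractions, and so
\begin{equation}\label{trivial}
\norm{\mcA_I^{\sigma,\sigma'}(a)}_{\rm op}\leq\int_I\norm{a(s)}_{L^\infty}\dd s.
\end{equation}

\subsection{The Gaussian estimate}\label{sec_gauss}
Let $E$ be the space of real vector fields with $Qv=v$, equipped with the $L^2$-norm. We first treat free waves, and then waves with slowly varying profiles.

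\begin{prop}\label{prop_free}
Assume \eqref{standing}. Let $\Gamma\colon\R^n\rightarrow E$ be linear with divergence-free values, let $m\in\mcM$, and let $I\subseteq[0,t_*]$ have length $h\leq T$. Then
\[\E\big[\norm{\mcA_I^{\sigma,\sigma'}(mW(\cdot)\Gamma g)}_{\rm op}\big]\lesssim K^2\ell\min(h,h^{1/2})\norm{\Gamma}_{\rm op}.\]
\end{prop}

\begin{proof}
Decompose $W$ using the projections $\Pi_\pm$. By \eqref{gauss_2} we may replace $\Gamma g$ by the standard Gaussian vector of $E$. By Jensen's inequality we may then add $i$ times an independent copy, which makes all Fourier coefficients independent. It is therefore enough to consider
\[a(x,s)=L^{-3/2}\sum_{0<\abs{p}\leq2K}c_p\zeta_pe^{ip\cdot x-i\sigma_0s\omega(p)},\]
where $\sigma_0$ is a sign, $\abs{c_p}\lesssim1$, and the $\zeta_p$ are independent standard complex Gaussians.

By Bernstein's inequality, the supremum of a function with frequencies at most $2K$ is bounded by twice its maximum on a grid of $O(K^3L^3)$ points. A centered Gaussian such function with pointwise variance at most $v^2$ therefore has expected supremum $O(v\ell^{1/2})$. In particular $\E[\norm{a(s)}_{L^\infty}]\lesssim K^{3/2}\ell^{1/2}$, and \eqref{trivial} settles the case $h\leq1$.

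Now let $h\geq1$. The entries of $\mcA_I^{\sigma,\sigma'}(a)$ are
\[L^{-3/2}c_p\zeta_p\vartheta(k+p)\vartheta(k)D_I(\Omega(k,p)),\]
where
\[D_I(\Omega)=\int_Ie^{-is\Omega}\dd s\;\;\textrm{and}\;\;\Omega(k,p)=\sigma_0\omega(p)+\sigma\omega(k)-\sigma'\omega(k+p).\]
We have $\abs{D_I(\Omega)}\leq\min(h,2/\abs{\Omega})$ and $\abs{D_I'}\leq\ve^{-4}$. Let $\eta=\ve^{10}L^{-2}$, and split the columns according to whether $\abs{k}\leq\eta^{-2}$.

The columns with $\abs{k}\leq\eta^{-2}$ form a matrix $\sum_p\zeta_pA_p$ whose dimensions are at most $\ve^{-C}$. Each $A_p$ is a weighted shift, so $\sum_pA_p^*A_p$ is diagonal. By Proposition~\ref{prop_count} and $h\leq L$, its $k$-th entry is at most a constant times
\[\vartheta(k)^2L^{-3}\sum_{0<\abs{p}\leq2K,\;p\neq-k}\abs{D_I(\Omega(k,p))}^2\lesssim K^4\ell h.\]
The same bound holds for $\sum_pA_pA_p^*$, by fixing $k+p$ instead of $k$ and using that $\omega$ is odd. We apply \eqref{nck} to the real and imaginary parts of the $\zeta_p$. This bounds the expected norm of this part by $CK^2\ell h^{1/2}$.

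We divide the remaining columns into the sets
\[F_j=\{\abs{k}>\eta^{-2}\colon j\eta\leq\omega(k)<(j+1)\eta\}.\]
For $k\in F_j$ and $\abs{p}\leq2K$, both weights equal one and $\abs{\omega(k+p)-j\eta}\leq2\eta$. Replace $\Omega(k,p)$ by $\sigma_0\omega(p)+(\sigma-\sigma')j\eta$. This changes the operator by at most $C\ve^{-4}\eta L^{-3/2}\sum_p\abs{\zeta_p}$ in norm, and the expectation of this quantity is $O(1)$. The new operator acts on functions with Fourier support in $F_j$ as multiplication by
\[a_j(x)=L^{-3/2}\sum_pc_p\zeta_pD_I\big(\sigma_0\omega(p)+(\sigma-\sigma')j\eta\big)e^{ip\cdot x}.\]
The Fourier supports of the images have bounded overlap in $j$, so its norm is $O(\max_j\norm{a_j}_{L^\infty})$. By Proposition~\ref{prop_count}, $a_j(x)$ has variance $O(K^3h)$. There are at most $\ve^{-C}$ indices $j$, and therefore $\E[\max_j\norm{a_j}_{L^\infty}]\lesssim K^{3/2}\ell h^{1/2}$.
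\end{proof}

\begin{prop}\label{prop_gauss}
Assume \eqref{standing} and let $t\leq t_*$. For $s\in[0,t]$ let $\Gamma(s)\colon\R^n\rightarrow E$ be linear with divergence-free values. Suppose that
\[\norm{\Gamma(s)}_{\rm op}\leq1\;\;\textrm{and}\;\;\norm{\Gamma(s)-\Gamma(s')}_{\rm op}\leq(\abs{s-s'}/T)^{1/2}\;\;\textrm{whenever}\;\;\abs{s-s'}\leq T.\]
Then $\E[\mcN_t(W(\cdot)\Gamma(\cdot)g)]\lesssim K^3$.
\end{prop}

\begin{proof}
Fix $m\in\mcM$ and let $a(s)=mW(s)\Gamma(s)g$. We have $\norm{mv}_{L^\infty}\lesssim K^{3/2}\norm{v}$. Hence $a(x,s)$ has variance $O(K^3)$, and $a(x,s)-a(x,s')$ has variance $O(K^3\abs{s-s'})$ for $\abs{s-s'}\leq1$. Chaining on unit time intervals, together with the grid used above, gives
\begin{equation}\label{gauss_sup}
\E\Big[\sup_{s\leq t}\norm{a(s)}_{L^\infty}\Big]\lesssim K^{3/2}\ell^{1/2}.
\end{equation}

Fix $I\subseteq[0,t]$ with $\abs{I}\leq T$, and divide it into $2^j$ intervals of length $h_j=2^{-j}\abs{I}$. Let $\Gamma_j$ be the step function that agrees with $\Gamma$ at their left endpoints. On each of these intervals, $\Gamma_j-\Gamma_{j-1}$ is constant and has norm at most $(h_j/T)^{1/2}$. We telescope in $j$ and apply Proposition~\ref{prop_free} on each interval. This gives
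\[\E\big[\norm{\mcA_I^{\sigma,\sigma'}(a)}_{\rm op}\big]\lesssim K^2\ell\Big(\abs{I}^{1/2}+\frac{\abs{I}}{T^{1/2}}\sum_{j\geq1}\min(h_j^{1/2},1)\Big)\lesssim K^2\ell^2\abs{I}^{1/2}.\]
The maximum over $m$, over the signs, and over the intervals with integer endpoints costs a further factor $\ell^{1/2}$. Any other interval is the union of at most one such interval and at most two intervals of length at most one. The short pieces are handled by \eqref{trivial} and \eqref{gauss_sup}. Since $\ell^3\lesssim K$, the claim follows.
\end{proof}

\section{The deterministic estimates}\label{sec_det}

In this section $u_0\in V$ is fixed, and $u$ is a smooth solution of \eqref{eq} on $[0,t]$ for some $t\leq t_*$. We say that $u$ is \emph{controlled} on $[0,t]$ if
\begin{equation}\label{controlled}
\mcN_t(u)\leq3\Lambda\;\;\textrm{and}\;\;\sup_{s\leq t}\norm{P_{>K}u(s)}_{W^{1,\infty}}\leq\ve^2.
\end{equation}
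Summing over dyadic blocks then gives $\norm{u(s)}_{W^{1,\infty}}\lesssim K\Lambda$. Section~\ref{sec_structure} writes the linearized and the differentiated equations in a common form. Section~\ref{sec_average} averages their interaction terms in time, and Section~\ref{sec_stability} deduces the stability estimates.

\subsection{The structure of the equations}\label{sec_structure}
Below, $y$, $y'$ and $z$ denote finite tuples of smooth, divergence-free fields of mean zero. The operators $\mcC$ and $W$ act on each member of a tuple. We write
\[\norm{y}_{\mcH^1}^2=\norm{y}_\mcH^2+\norm{\nabla y}_\mcH^2\;\;\textrm{and}\;\;\en{z}^2=\sup_{s\leq t}\norm{z(s)}_\mcH^2+\mu\int_0^t\norm{\nabla z(s)}_\mcH^2\dd s.\]

\begin{definition}
An \emph{elementary form} is a family of bilinear forms
\[B_s(y,y')=\int_{\T_L}(mu(s))\,(m'(D)y)\,(m''(D)y')\dd x,\]
where $m\in\mcM$, and where $m'$ and $m''$ are row vectors of Mikhlin symbols that do not depend on $s$. An \emph{admissible form} $\mcB_s$ is a linear combination of elementary forms, with constant coefficients whose moduli sum to $O(K)$.
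\end{definition}

If $u$ is controlled and $\mcB$ is admissible, then for fixed $y,y'$ and every $I\subseteq[0,t]$ with $\abs{I}\leq T$,
\begin{equation}\label{averaged}
\Big|\int_I\mcB_s(W(s)y,W(s)y')\dd s\Big|\lesssim K\Lambda\min(\abs{I},\abs{I}^{1/2})\norm{y}_\mcH\norm{y'}_\mcH.
\end{equation}
Indeed, for an elementary form we expand $W$ and use Plancherel's theorem. The integral becomes a sum over $\sigma,\sigma'$ of the operators $\mcA_I^{\sigma,\sigma'}(mu)$, paired with $\vartheta(D)^{-1}m'(D)\Pi_\sigma y$ and $\vartheta(D)^{-1}m''(D)\Pi_{\sigma'}y'$. Since $\vartheta(k)^{-2}\leq1+\abs{k}^{-1}$, the bound follows from \eqref{controlled} and \eqref{trivial}.

\begin{lem}\label{lem_structure}
Assume \eqref{standing} and let $u$ be controlled on $[0,t]$. Let $z$ be either a solution of \eqref{linearized} with $z(0)\in V$, or the tuple $(\partial^\alpha u)_{1\leq\abs{\alpha}\leq S}$. Then
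\begin{equation}\label{strong}
\partial_sz+\mcC z+\ve u\cdot\nabla z=\mu\Delta z+\ve f\;\;\textrm{with}\;\;\norm{f}\lesssim K\Lambda\norm{z}.
\end{equation}
Moreover, there is an admissible form $\mcB$ such that, for every $y$,
\begin{equation}\label{weak}
\langle\partial_sz+\mcC z-\mu\Delta z,y\rangle_\mcH=-\ve\int_{\T_L}(u\cdot\nabla z)\cdot y+\ve\mcB_s(z,y)+\ve\mcR_s(y),
\end{equation}
where $\abs{\mcR_s(y)}\lesssim\ve^2\norm{z}\norm{y}$. The linear solution $w$ also satisfies \eqref{strong}.
\end{lem}

\begin{proof}
For divergence-free $z$ we have $(1-\Ler)(u\cdot\nabla z)=(1-\Ler)(z\cdot\nabla u)$, because the two products have the same divergence. This proves \eqref{strong} for \eqref{linearized}. For $z_\alpha=\partial^\alpha u$ we use the same identity, and we bound $[\partial^\alpha,u\cdot\nabla]u$ by \eqref{moser}. For $w$ we take $f=u\cdot\nabla w$ and use $\norm{\nabla w}\leq\norm{w}$.

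For \eqref{linearized}, with summation over repeated indices,
\[\langle u\cdot\nabla z+z\cdot\nabla u,y\rangle_\mcH=\int(u\cdot\nabla z)\cdot y+\int\partial_iu_j\,z_i\,y_j-\int(u_iz_j+z_iu_j)\,\partial_i\abs{D}^{-1}y_j.\]
In the last two terms write $u=\sum_{N\leq K}P_Nu+P_{>K}u$. The sum gives an admissible form, and $P_{>K}u$ gives $\mcR$.

For the tuple of derivatives, choose for each $\alpha$ an index $l$ with $\alpha=\alpha'+e_l$. Then
\begin{align*}
\langle\partial^\alpha(u\cdot\nabla u),y_\alpha\rangle_\mcH&=\int(u\cdot\nabla z_\alpha)\cdot y_\alpha+\int[\partial^\alpha,u\cdot\nabla]u\cdot y_\alpha\\
&\quad-\int\big(u\cdot\nabla\partial^{\alpha'}u+[\partial^{\alpha'},u\cdot\nabla]u\big)\cdot\partial_l\abs{D}^{-1}y_\alpha.
\end{align*}
The term $u\cdot\nabla\partial^{\alpha'}u$ is a product of $u$ with components of $z$, and is treated as before. The commutators are sums of products $\phi\psi$, where $\phi=\partial^\beta u_i$ and $\psi=\partial^\gamma u_j$ with $\abs{\beta},\abs{\gamma}\geq1$ and $\abs{\beta}+\abs{\gamma}\leq S+1$. We use the telescoping identity
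\[\phi\psi=\sum_{1\leq N\leq K}\big(P_N\phi\,P_{\geq N}\psi+P_{>N}\phi\,P_N\psi\big)+P_{>K}\phi\,P_{>K}\psi.\]
By \eqref{moser} and \eqref{controlled}, the last product has norm $O(\ve^2\norm{z})$ and contributes to $\mcR$. Next,
\[P_N\phi\,P_{\geq N}\psi=2N\,(mu)\,\big((2N)^{\abs{\beta}-1}P_{\geq N}\psi\big)\;\;\textrm{for some}\;\;m\in\mcM.\]
We claim that the last factor is a row of Mikhlin multipliers applied to $z$. For $N=1$ it is a constant multiple of a component of $z$. For $N\geq2$, write $1=\sum_{\abs{\gamma'}=\abs{\beta}-1}c_{\gamma'}(k)(ik)^{\gamma'}$, with $c_{\gamma'}$ smooth away from the origin and homogeneous of degree $1-\abs{\beta}$. The multipliers $(2N)^{\abs{\beta}-1}P_{\geq N}c_{\gamma'}(D)$ are Mikhlin uniformly in $N$, and they act on the components $\partial^{\gamma+\gamma'}u_j$ of $z$. The products $P_{>N}\phi\,P_N\psi$ are treated in the same way, with the roles of the factors exchanged. The coefficients $2N$ sum to $O(K)$.
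\end{proof}

\subsection{Averaging in time}\label{sec_average}
We need to extend \eqref{averaged} to time-dependent arguments. For an interval $J$, let $E_j$ be the operator that averages over the $2^j$ dyadic subintervals of $J$, which have length $h_j=2^{-j}\abs{J}$. Define
\[[Y]_J^2=\abs{J}^{-1}\norm{Y}^2_{L^2(J;\mcH)}+\sup_{j\geq0}h_j^{-1}\norm{Y-E_jY}^2_{L^2(J;\mcH)}.\]
This norm measures half a derivative in time.

\begin{lem}\label{lem_young}
Let $X$ be $\mcH$ or $\mcH^1$, and let $\abs{J}\leq T$. Let $(b_s)_{s\in J}$ be a continuous family of bilinear forms such that, for every $I\subseteq J$,
\[\Big|\int_Ib_s(y,y')\dd s\Big|\leq\min(\abs{I},\abs{I}^{1/2})\min\big(\norm{y}_\mcH\norm{y'}_X,\norm{y}_X\norm{y'}_\mcH\big).\]
Then, for all $Y,Y'\in L^2(J;X)$,
\[\Big|\int_Jb_s(Y(s),Y'(s))\dd s\Big|\lesssim\ell\big([Y]_J\norm{Y'}_{L^2(J;X)}+\norm{Y}_{L^2(J;X)}[Y']_J\big).\]
\end{lem}

\begin{proof}
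Let $\mathcal I_j=\int_Jb_s(E_jY,E_jY')\dd s$. The forms $b_s$ are uniformly bounded on $X\times X$, so $\mathcal I_j$ converges to the integral in the statement. The hypothesis gives $\abs{\mathcal I_0}\leq[Y]_J\norm{Y'}_{L^2(J;X)}$. Moreover,
\[\mathcal I_{j+1}-\mathcal I_j=\int_Jb_s((E_{j+1}-E_j)Y,E_{j+1}Y')\dd s+\int_Jb_s(E_jY,(E_{j+1}-E_j)Y')\dd s.\]
All arguments are constant on the intervals of generation $j+1$. Apply the hypothesis on each of them, measuring the difference in $\mcH$ and the other factor in $X$. Since $\norm{(E_{j+1}-E_j)Y}_{L^2(J;\mcH)}\leq h_j^{1/2}[Y]_J$, the Cauchy--Schwarz inequality gives
\[\abs{\mathcal I_{j+1}-\mathcal I_j}\lesssim\min(h_j^{1/2},1)\big([Y]_J\norm{Y'}_{L^2(J;X)}+\norm{Y}_{L^2(J;X)}[Y']_J\big).\]
It remains to note that $\sum_j\min(h_j^{1/2},1)\lesssim\ell$.
\end{proof}

\begin{prop}\label{prop_average}
Assume \eqref{standing} and let $u$ be controlled on $[0,t]$. Let $z$ be one of the two fields in Lemma~\ref{lem_structure}, let $Z(s)=W(-s)z(s)$, and let $z'$ be either $z$ or $w$. Then, for every admissible form $\mcB'$ and every $t'\leq t$,
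\begin{equation}\label{av_1}
\ve\Big|\int_0^{t'}\mcB'_s(z(s),z'(s))\dd s\Big|\lesssim\Lambda^4\ve^\kappa\en{z}\,\en{z'}.
\end{equation}
Furthermore, for $s,s'\in[0,t]$ with $\abs{s-s'}\leq T$,
\begin{equation}\label{av_2}
\norm{Q(Z(s)-Z(s'))}\lesssim K^2(\abs{s-s'}/T)^{1/2}\en{z}.
\end{equation}
\end{prop}

\begin{proof}[Proof under \eqref{intro_viscous}]
Since $t\leq\ve^{-2}$ and $\mu\geq\ve^2$, we have
\begin{equation}\label{av_3}
\norm{Z}_{L^2([0,t];\mcH^1)}\lesssim\ve^{-1}\en{z}.
\end{equation}
With $\mcB$ as in \eqref{weak}, set
\[b_s(y,y')=-\int_{\T_L}(P_{\leq K}u\cdot\nabla W(s)y)\cdot W(s)y'+\mcB_s(W(s)y,W(s)y').\]
Then \eqref{weak} and \eqref{controlled} give
\begin{equation}\label{av_4}
\langle\partial_sZ,y\rangle_\mcH=-\mu\langle\nabla Z,\nabla y\rangle_\mcH+\ve b_s(Z,y)+O\big(\ve^3\min(\norm{Z}_{\mcH^1}\norm{y}_\mcH,\norm{Z}_\mcH\norm{y}_{\mcH^1})\big).
\end{equation}
The fields $P_{\leq K}u$ and $P_{>K}u$ are divergence-free, so the derivative in the transport terms can be placed on either argument. By \eqref{averaged}, the forms $b_s/(CK\Lambda)$ therefore satisfy the hypothesis of Lemma~\ref{lem_young} with $X=\mcH^1$.

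We first show that, for every interval $J\subseteq[0,t]$,
\begin{equation}\label{av_5}
[Z]_J\lesssim\Lambda^2\en{z}.
\end{equation}
The left side is finite because $Z$ is smooth. Fix $j$, put $h=h_j$, and let $\Xi$ be the primitive of $Z-E_jZ$ that vanishes at all dyadic points of generation $j$. Then
\[\norm{\Xi}_{L^2(J;\mcH)}\leq h^{3/2}[Z]_J,\quad\norm{\nabla\Xi}_{L^2(J;\mcH)}\leq h\norm{\nabla Z}_{L^2(J;\mcH)},\quad\norm{\Xi}_{L^2(J;\mcH^1)}\leq h\norm{Z}_{L^2(J;\mcH^1)}.\]
We also have $[\Xi]_J\lesssim h[Z]_J$. For the scales $h_i\geq h$ this follows from the first bound. For $h_i<h$ it follows from Poincar\'e's inequality, which gives $\norm{\Xi-E_i\Xi}_{L^2(J;\mcH)}\leq h_ih^{1/2}[Z]_J$. Now integrate by parts, and use \eqref{av_4}, Lemma~\ref{lem_young} and \eqref{av_3}:
\[\norm{Z-E_jZ}^2_{L^2(J;\mcH)}=-\int_J\langle\partial_sZ,\Xi\rangle_\mcH\dd s\lesssim h\big(\en{z}^2+K\Lambda\ell\,[Z]_J\en{z}\big).\]
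Dividing by $h$ and taking the supremum over $j$ gives $[Z]_J^2\lesssim\en{z}^2+\Lambda^2[Z]_J\en{z}$. This proves \eqref{av_5}.

The bound \eqref{av_5} also holds for the profile $W(-s)w(s)=e^{\mu s\Delta}u_0$. Indeed, its time derivative has $\mcH$-norm at most $\mu\norm{u_0}_\mcH\leq T^{-1}\en{w}$. We apply Lemma~\ref{lem_young} with $X=\mcH$ and $J=[0,t']$ to the forms $\mcB'_s(W(s)\cdot,W(s)\cdot)$. This bounds the left side of \eqref{av_1} by
\[C\ve K\Lambda\ell\cdot\Lambda^2T^{1/2}\en{z}\,\en{z'}\lesssim\Lambda^4\ve^\kappa\en{z}\,\en{z'}.\]

For \eqref{av_2}, integrate \eqref{av_4} over the interval $J$ between $s$ and $s'$, with a fixed $y=Qy$ such that $\norm{y}_\mcH=1$. Place all derivatives on $y$, each at the cost of a factor $O(K)$. Lemma~\ref{lem_young} with $X=\mcH$, applied to $b_s(\cdot,Q\,\cdot)/(CK^2\Lambda)$, and \eqref{av_5} give
\[\abs{\langle Z(s)-Z(s'),y\rangle_\mcH}\lesssim\big((\mu K^2+\ve^3K)\abs{J}+\ve\Lambda^4\abs{J}^{1/2}\big)\en{z}.\]
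Since $\mu T\leq1$ and $\ve\Lambda^4T^{1/2}\leq1$, this proves \eqref{av_2}.
\end{proof}

\begin{proof}[Proof under \eqref{intro_inviscid}]
Equation \eqref{strong} and $u\cdot\nabla z=\nabla\cdot(u\otimes z)$ give $\norm{Q\partial_sZ}\lesssim\ve\Lambda^2\en{z}$. This implies \eqref{av_2}, because $\ve\Lambda^2T\leq1$.

For \eqref{av_1}, consider one elementary form $B$, built from $m$, $m'$ and $m''$. Let $I\subseteq[0,t']$ be an interval with $\abs{I}\leq T$ and left endpoint $s_0$. Fix $s\in I$, and for $r\in[s_0,s]$ define the scalar functions
\[a=mu(s),\qquad\phi(r)=m'(D)W(s-r)z(r),\qquad\psi(r)=m''(D)W(s-r)z'(r).\]
We have the identity
\[[W(\tau),u\cdot\nabla]=-\int_0^\tau W(\tau-\tau')[\mcC,u\cdot\nabla]W(\tau')\dd\tau'.\]
Together with \eqref{calderon}, it shows that $[m'(D)W(s-r),u(r)\cdot\nabla]$ has norm $O(TK\Lambda)$ on $L^2$. Hence \eqref{strong} yields
\[\partial_r\phi+\ve u(r)\cdot\nabla\phi=\mu\Delta\phi+\ve f_\phi\;\;\textrm{with}\;\;\norm{f_\phi}\lesssim TK\Lambda\norm{z(r)},\]
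and similarly for $\psi$. It follows that
\[\frac{\mathrm d}{\mathrm dr}\int a\phi\psi=\int(\ve u(r)\cdot\nabla a+\mu\Delta a)\phi\psi-2\mu\int a\nabla\phi\cdot\nabla\psi+\ve\int a(f_\phi\psi+\phi f_\psi).\]
Bernstein's inequality gives $\norm{\nabla^ia}_{L^\infty}\lesssim K^i\Lambda$ for $i\leq2$. The right side is therefore at most
\[C\ve TK^2\Lambda^2\norm{z}\norm{z'}+C\Lambda\mu\norm{\nabla z}\norm{\nabla z'}\]
in modulus. The integral $\int a\phi\psi$ equals $B_s(z(s),z'(s))$ at $r=s$. At $r=s_0$ it equals $B_s(W(s)y,W(s)y')$, for the fixed fields $y=W(-s_0)z(s_0)$ and $y'=W(-s_0)z'(s_0)$.

Integrate in $r$ and then in $s$, sum over the elementary forms in $\mcB'$, and use \eqref{averaged}. We obtain
\[\Big|\int_I\mcB'_s(z,z')\dd s\Big|\lesssim\Lambda^3(T^{1/2}+\ve T^3)\en{z}\,\en{z'}+\Lambda^2T\mu\int_I\norm{\nabla z}\norm{\nabla z'}\dd r.\]
Our choice of $T$ gives $\ve T^3=T^{1/2}$. Partition $[0,t']$ into $O(t_*/T)$ such intervals. The left side of \eqref{av_1} is then at most
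\[C\Lambda^3(\ve t_*T^{-1/2}+\ve T)\en{z}\,\en{z'}.\]
Since $\ve t_*T^{-1/2}=\ve^\kappa$ and $\ve T\leq\ve^\kappa$, the proof is finished.
\end{proof}

\subsection{Stability}\label{sec_stability}
We now remove the second condition in \eqref{controlled} and collect the conclusions.

\begin{prop}\label{prop_stable}
Assume \eqref{standing}. Let $u$ be a smooth solution of \eqref{eq} on $[0,t]$, with $t\leq t_*$. Suppose that $\norm{u_0}_\mcH\leq2KL^{3/2}$ and $\mcN_t(u)\leq3\Lambda$. Then
\begin{equation}\label{stable_1}
\sup_{s\leq t}\norm{u(s)}_{H^S}\lesssim KL^{3/2}\;\;\textrm{and}\;\;\sup_{s\leq t}\fint_{\T_L}\abs{u(s)-w(s)}^2\leq\ve^\delta.
\end{equation}
Every solution of \eqref{linearized} with $z(0)\in V$ satisfies $\en{z}\leq2\norm{z(0)}_\mcH$ and \eqref{av_2}.
\end{prop}

\begin{proof}
Suppose first that $u$ is controlled, and let $z$ be one of the two fields in Lemma~\ref{lem_structure}. Take $y=z$ in \eqref{weak}. The transport term vanishes, and $\mcC$ is skew-adjoint on $\mcH$. By \eqref{av_1}, for every $s\leq t$,
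\[\norm{z(s)}_\mcH^2+2\mu\int_0^s\norm{\nabla z}_\mcH^2\leq\norm{z(0)}_\mcH^2+C(\Lambda^4\ve^\kappa+\ve^3t_*)\en{z}^2.\]
The last term can be absorbed, so $\en{z}\leq2\norm{z(0)}_\mcH$. We apply this to the tuple of derivatives, and use $\norm{u(s)}\leq\norm{u_0}$ and $u_0\in V$. This gives the first bound in \eqref{stable_1}.

Next we show that $u$ is controlled. On any initial time interval on which $\norm{u}_{H^S}\leq K^2L^{3/2}$, the Sobolev embedding and the choice of $S$ give
\[\norm{P_{>K}u}_{W^{1,\infty}}\lesssim\norm{P_{>K}u}_{H^3}\lesssim K^{5-S}L^{3/2}\lesssim\ve^3.\]
Thus $u$ is controlled on that interval, and the assumed bound improves to $CKL^{3/2}$. The assumed bound holds strictly at time zero. By continuity, $u$ is controlled on all of $[0,t]$.

Finally, since $\int(u\cdot\nabla u)\cdot u=0$,
\[\frac12\frac{\mathrm d}{\mathrm ds}\norm{u-w}^2\leq\ve\int_{\T_L}(u\cdot\nabla u)\cdot w.\]
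Let $z$ be the tuple of derivatives of $u$. The integral is an admissible form evaluated at $(z,w)$, up to an error $O(\ve^2\norm{z}\norm{w})$. Both $\en{z}$ and $\en{w}$ are $O(KL^{3/2})$. By \eqref{av_1},
\[\norm{u(s)-w(s)}^2\lesssim\Lambda^4\ve^\kappa K^2L^3\leq\ve^{8\delta}L^3,\]
which gives the second bound in \eqref{stable_1}.
\end{proof}

\section{The proof of the main theorem}\label{sec_proof}

It remains to show that $\mcN_t(u)$ stays below $\Lambda$ with high probability. Section~\ref{sec_domination} shows that this seminorm is unlikely to lie between $\Lambda/4$ and $\Lambda$ at a given time. Section~\ref{sec_conclusion} concludes by continuity in time.

\subsection{Gaussian domination}\label{sec_domination}
We use the Maurey--Pisier inequality \cite[Theorem~2.2]{Pis1986} in the following form, and recall its short proof.

\begin{lem}\label{lem_pisier}
Let $\mathsf N$ be a continuous seminorm on a separable Banach space. Let $F$ be a locally Lipschitz, almost everywhere differentiable map from $\R^n$ to that space, with $\E[F(g)]=0$. Suppose that $\E[\mathsf N(DF(x)g)]\leq B$ for almost every $x\in\R^n$. Then, for every $\lambda\geq1$,
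\[\P[\mathsf N(F(g))>C\lambda B]\leq e^{-\lambda^2}.\]
\end{lem}

\begin{proof}
Let $g'$ be an independent copy of $g$. Put $g_\tau=g\sin\tau+g'\cos\tau$ and $g'_\tau=\partial_\tau g_\tau$. The pair $(g_\tau,g'_\tau)$ has the law of $(g,g')$, and almost surely
\[F(g)-F(g')=\int_0^{\pi/2}DF(g_\tau)g'_\tau\dd\tau.\]
Jensen's inequality, Minkowski's inequality and \eqref{gauss_1} give $\E[\mathsf N(F(g))^q]^{1/q}\lesssim\sqrt qB$. Apply Markov's inequality with $q=\lambda^2$.
\end{proof}

For $t\leq t_*$, let $R_t=\mcN_t(u)$ if the smooth solution exists on $[0,t]$, and let $R_t=\infty$ otherwise. This is a nondecreasing function of $t$.

\begin{prop}\label{prop_gap}
Assume \eqref{standing}. For every $t\in[0,t_*]$,
\[\P\big[\norm{u_0}_\mcH\leq KL^{3/2}\;\textrm{and}\;\Lambda/4<R_t\leq\Lambda\big]\leq e^{-K^2}.\]
\end{prop}

\begin{proof}
We regard $u$ and $R_t$ as functions of $x\in\R^n$ through $u_0=\Phi(x)$. Let $\varrho$ equal one on $[0,1]$, vanish on $[2,\infty]$, and be affine in between. Set
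\[\chi=\varrho\Big(\frac{R_t}{\Lambda}\Big)\varrho\Big(\frac{\norm{u_0}_\mcH}{KL^{3/2}}\Big)\;\;\textrm{and}\;\;F=\chi\,Qu|_{[0,t]}\in C([0,t];E),\]
with $F=0$ where $\chi=0$. The map $F$ is bounded.

We first check its regularity. On the open set where the solution exists on $[0,t]$, $F$ is the product of a locally Lipschitz scalar function and a $C^1$ map. Let $x$ lie outside this set. If $\norm{\Phi(x)}_\mcH>2KL^{3/2}$, then $F$ vanishes near $x$. Otherwise, Proposition~\ref{prop_stable} and the continuation criterion show that $3\Lambda<R_s<\infty$ for some $s<t$. The inequality $R_s>2\Lambda$ persists near $x$, so again $F$ vanishes near $x$. Hence $F$ is locally Lipschitz and almost everywhere differentiable.

The cutoff $\chi$ is a translation invariant function of $u_0$, and the equation commutes with translations. By \eqref{intro_hom}, $\E[F(g)]$ is therefore constant in space at each time. It has no zero Fourier mode, and so $\E[F(g)]=0$.

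We now estimate $DF(x)$ at a point where $\chi$ is differentiable. If $\chi(x)=0$, then $x$ is a minimum of $\chi$ and $DF(x)=0$. If $\chi(x)>0$, then Proposition~\ref{prop_stable} applies. For $h\in\R^n$ let $z_h$ solve \eqref{linearized} with $z_h(0)=D\Phi(x)h$. By \eqref{intro_lip} we have $\en{z_h}\leq2M\abs{h}$. Together with \eqref{av_2}, this shows that the maps
\[\Gamma(s)h=(CK^2)^{-1}W(-s)Qz_h(s)\]
satisfy the hypotheses of Proposition~\ref{prop_gauss}. Consequently
\[\E[\mcN_t(z_g)]\lesssim K^5,\;\;\textrm{and by \eqref{gauss_1},}\;\;\mcN_t(z_h)\lesssim K^5\abs{h}.\]
The second bound controls the variation of $R_t$ at $x$. Since $\Lambda\leq L$, it gives
\[\abs{\nabla\chi(x)}\lesssim K^5\Lambda^{-1}+(KL^{3/2})^{-1}\lesssim K^5\Lambda^{-1}.\]
We have $DF(x)h=\chi Qz_h+(\nabla\chi\cdot h)Qu$ and $\mcN_t(u)\leq2\Lambda$. Therefore $\E[\mcN_t(DF(x)g)]\lesssim K^5$.

Lemma~\ref{lem_pisier} with $\lambda=K$ now shows that $\mcN_t(F(g))\leq CK^6\leq\Lambda/4$ outside an event of probability at most $e^{-K^2}$. On the event in the statement we have $\chi=1$, and hence $\mcN_t(F(g))=R_t>\Lambda/4$.
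\end{proof}

\subsection{The continuity argument}\label{sec_conclusion}
After undoing the change of time variable in Section~\ref{sec_notation}, the following statement is Theorem~\ref{thm_main}.

\begin{thm}\label{thm_final}
Assume \eqref{standing}, and let $\ve$ be small in terms of $\theta$, $A$ and $M$. With probability at least $1-\exp(-\ve^{-\delta})$, equation \eqref{eq} has a smooth solution on $[0,t_*]$, and this solution satisfies \eqref{stable_1} with $t=t_*$.
\end{thm}

\begin{proof}
By \eqref{intro_hom} we have $\E[\Phi(g)]=0$. By \eqref{intro_lip}, we have $\E[\norm{D\Phi(x)g}_\mcH^2]\leq M^2\dim V\lesssim L^3$. Proposition~\ref{prop_gauss} with $t=0$ gives $\E[\mcN_0(D\Phi(x)g)]\lesssim K^3$. Two applications of Lemma~\ref{lem_pisier} to $\Phi$ show that
\begin{equation}\label{final_1}
\norm{u_0}_\mcH\leq KL^{3/2}\;\;\textrm{and}\;\;R_0\leq\Lambda/4
\end{equation}
outside an event of probability at most $2e^{-cK^2}$.

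Let $t\leq t'$ lie in the interval of existence. We split each interval in Definition~\ref{def_control} at time $t$ and use \eqref{trivial}. This gives
\[R_{t'}\leq R_t+\max_{m\in\mcM}\sup_{s\in[t,t']}\Big(\norm{m(u(s)-u(t))}_{L^\infty}+(t'-t)^{1/2}\norm{mu(s)}_{L^\infty}\Big).\]
In particular $R_t$ is continuous on the interval of existence. Suppose that \eqref{final_1} holds. As long as $R_t\leq3\Lambda$, Proposition~\ref{prop_stable} shows that the solution continues and that $\norm{m\partial_tu}_{L^\infty}\leq\ve^{-C}$. There is therefore a deterministic grid $0=t_0<\dots<t_{j_*}=t_*$, with $j_*\leq\ve^{-C}$, such that
\[R_{t_j}\leq\Lambda/4\;\;\textrm{implies}\;\;R_{t_{j+1}}\leq\Lambda.\]

Remove the event of Proposition~\ref{prop_gap} at each grid time. On what remains of \eqref{final_1}, induction gives $R_{t_j}\leq\Lambda/4$ for every $j$. The solution then exists on $[0,t_*]$, and Proposition~\ref{prop_stable} gives \eqref{stable_1}. The total probability removed is at most $\ve^{-C}e^{-cK^2}\leq\exp(-\ve^{-\delta})$.
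\end{proof}

\appendix

\section{The near-resonances}\label{sec_resonance}

This appendix proves the counting estimate used in Proposition~\ref{prop_free}. We write $p=(p_{\rm h},p_3)$ with $p_{\rm h}\in\R^2$. All constants here are absolute.

\begin{lem}\label{lem_sublevel}
Let $k\neq0$, $\alpha\in\R$, $K\geq1$ and $0<\eta\leq\frac12$, and let $G_\pm(p)=\omega(p)\pm\omega(p+k)$. Then
\[\big|\{p\in\R^3\colon\abs{p}\leq2K,\;\abs{G_\pm(p)-\alpha}\leq\eta\}\big|\lesssim K^3(1+K/\abs{k})\,\eta\log(1/\eta).\]
\end{lem}

\begin{proof}
We have
\begin{equation}\label{grad_omega}
\nabla\omega(p)=\abs{p}^{-3}(-p_3p_{\rm h},\abs{p_{\rm h}}^2).
\end{equation}
The function $G_+$ is increasing in $p_3$, and $\partial_3G_+\geq\abs{p_{\rm h}}^2/(2K)^3$ for $\abs{p}\leq2K$. For the plus sign, the measure is therefore at most a constant times
\[\int_{\abs{p_{\rm h}}\leq2K}\min\big(K,\eta K^3\abs{p_{\rm h}}^{-2}\big)\dd p_{\rm h}\lesssim K^3\eta\log(1/\eta).\]

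For the minus sign, call a smooth function \emph{regular} if its Hessian has rank at least two at each of its critical points. If $G$ is regular near a compact set, then the part of that set where $\abs{G-\alpha}\leq\eta$ has measure $O(\eta\log(1/\eta))$. The bound is uniform in $\alpha$ and under small $C^\infty$ perturbations of $G$. Near a noncritical point this follows from the implicit function theorem. Near a critical point, the Morse lemma with parameters in two suitable variables reduces it to the same bound for $x_1^2\pm x_2^2$ on a disc. We check that three functions are regular away from their singularities.

\emph{The function $\omega$.} A computation gives $\det\nabla^2\omega=p_3\abs{p_{\rm h}}^2\abs{p}^{-9}$. If $p_{\rm h}=0$, the Hessian is $-p_3\abs{p_3}^{-3}$ times the horizontal projection, and its kernel is spanned by $e_3$. If $p_3=0$, its only nonzero entries are $\partial_3\nabla_{\rm h}\omega=-p_{\rm h}\abs{p}^{-3}$, and its kernel is spanned by $e_3\times p$. So $\nabla^2\omega$ has rank at least two everywhere.

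\emph{The function $k\cdot\nabla\omega$, for $\abs{k}=1$.} At a critical point, $k$ lies in the kernel of $\nabla^2\omega(p)$. Up to a horizontal rotation and a sign, either $k=e_3$ and $p_{\rm h}=0$, or $k=e_2$ and $p_2=p_3=0$. The function is $\abs{p_{\rm h}}^2\abs{p}^{-3}$ in the first case and $-p_2p_3\abs{p}^{-3}$ in the second. In both cases its Hessian has rank two.

\emph{The function $G_-$.} Put $q=p+k\neq p$. At a critical point $\nabla\omega(p)=\nabla\omega(q)$, and by \eqref{grad_omega} there are three cases.
\begin{itemize}
\item If $p_{\rm h}=0$, then $q_{\rm h}=0$. The Hessian of $G_-$ is $q_3\abs{q_3}^{-3}-p_3\abs{p_3}^{-3}\neq0$ times the horizontal projection.
\item If $p_3=0$, then $q_3=0$ and $\abs{q}=\abs{p}$. The only nonzero entries of the Hessian are $\partial_3\nabla_{\rm h}G_-=(q_{\rm h}-p_{\rm h})\abs{p}^{-3}\neq0$.
\item Otherwise, the ratio of the components in \eqref{grad_omega} gives $p_{\rm h}/p_3=q_{\rm h}/q_3$. By homogeneity $q=-p$, and the Hessian is $2\nabla^2\omega(p)$.
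\end{itemize}
In each case the rank is at least two.

By scaling we may take $\abs{k}=1$ and replace the radius $2K$ by $r=2K/\abs{k}$. We must then prove the bound $Cr^3(1+r)\eta\log(1/\eta)$. Let $\rho_0$ be a small constant.

On a dyadic shell $\abs{p}\sim\rho\leq\rho_0$, the rescaled function $G_-(\rho\,\cdot)$ is close to $\omega-\omega(k)$. The shell therefore contributes $O(\rho^3\eta\log(1/\eta))$. The same holds for the shells around $-k$. On a shell $\abs{p}\sim\rho\geq\rho_0^{-1}$, the function $\rho G_-(\rho\,\cdot)$ is close to $-k\cdot\nabla\omega$. That shell contributes $O(\rho^4\eta\log(1/\eta))$, a bound which is trivial if $\rho\eta\geq\frac12$. The remaining region is compact and contributes $O(\eta\log(1/\eta))$. These bounds are uniform in $k$ by the compactness of the unit sphere. Summing over the pieces that meet $\{\abs{p}\leq r\}$ proves the claim.
\end{proof}

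\begin{prop}\label{prop_count}
Let $1\leq h\leq L$, $K\geq1$, $k\neq0$ and $\alpha\in\R$. With sums over $p\in\Z^3/L$ such that $0<\abs{p}\leq2K$,
\[L^{-3}\sum_{p\neq-k}\min\big(h,\abs{G_\pm(p)-\alpha}^{-1}\big)^2\lesssim K^4\max(1,\abs{k}^{-1})\,h\log(2+h),\]
and
\[L^{-3}\sum_p\min\big(h,\abs{\omega(p)-\alpha}^{-1}\big)^2\lesssim K^3h.\]
\end{prop}

\begin{proof}
Each set in Lemma~\ref{lem_sublevel} is semialgebraic of bounded complexity. It therefore meets every line in a bounded number of intervals. As in Davenport's lemma \cite{Dav1951}, we replace sums by integrals one coordinate at a time. This shows that $L^{-3}$ times the number of lattice points in the set exceeds its volume by at most $CK^2/L$.

We apply this with $\eta=2^j/h$ for $j\geq0$, and use the trivial volume bound when $\eta>\frac12$. The first sum is then at most a constant times
\[\sum_{j\geq0}4^{-j}h^2\Big(K^4\max(1,\abs{k}^{-1})\frac{2^j}{h}\log(2+h)+\frac{K^2}{L}\Big).\]
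Since $h\leq L$, the first estimate follows. The second is proved in the same way. Indeed, $\omega$ is uniformly distributed on $[-1,1]$ on every sphere centered at the origin, so the relevant volume is $O(K^3\eta)$.
\end{proof}

\section{The initial data}\label{sec_data}

We verify here that the Gaussian and random phase ensembles are covered by Theorem~\ref{thm_main}.

\begin{prop}
Let $\mathcal K$ contain one point from each pair $\pm k\in\Z^3/L$ with $0<\abs{k}\leq1$. For $k\in\mathcal K$, let $a(k)$ be a complex $3\times3$ matrix with range orthogonal to $k$ and with Hilbert--Schmidt norm $\abs{a(k)}\leq\abs{k}^{1/2}$. Let the components of the vectors $\zeta_k\in\mathbb C^3$ be independent, and either standard complex Gaussian or uniform on the unit circle. Then
\[u_0(x)=L^{-3/2}\sum_{k\in\mathcal K}\operatorname{Re}\big(a(k)\zeta_ke^{ik\cdot x}\big)\]
satisfies \eqref{intro_hom}, and it satisfies \eqref{intro_lip} with an absolute constant $M$. Moreover,
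\[\E[\abs{u_0(x)}^2]=\tfrac12L^{-3}\sum_{k\in\mathcal K}\abs{a(k)}^2.\]
\end{prop}

\begin{proof}
A translation multiplies each $\zeta_k$ by a phase, which does not change its law. This gives \eqref{intro_hom}. A uniform point on the circle can be written as $\exp(2\pi i\Psi(g_j))$, where $\Psi$ is the standard normal distribution function. So in both cases $(\zeta_k)$ is a smooth image of a standard Gaussian vector, with an absolute Lipschitz constant. By Plancherel's theorem,
\[\norm{u_0}_\mcH^2\lesssim\sum_{k\in\mathcal K}(1+\abs{k}^{-1})\abs{a(k)}^2\abs{\zeta_k}^2\lesssim\sum_{k\in\mathcal K}\abs{\zeta_k}^2.\]
Since $u_0$ is real-linear in $(\zeta_k)$, this proves \eqref{intro_lip}. The last formula follows from independence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BabMahNic1999}
A.~Babin, A.~Mahalov, and B.~Nicolaenko.
\newblock Global regularity of 3D rotating Navier--Stokes equations for resonant domains.
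\newblock {\em Indiana Univ. Math. J.}, 48:1133--1176, 1999.

\bibitem{BelEtAl2006}
F.~Bellet, F.~S. Godeferd, J.~F. Scott, and C.~Cambon.
\newblock Wave turbulence in rapidly rotating flows.
\newblock {\em J. Fluid Mech.}, 562:83--121, 2006.

\bibitem{BlaDroHer2025}
A.~Black, R.~Drogin, and F.~Hern\'andez.
\newblock Self-consistent equations and quantum diffusion for the Anderson model.
\newblock Preprint, 2025.

\bibitem{CamRubGod2004}
C.~Cambon, R.~Rubinstein, and F.~S. Godeferd.
\newblock Advances in wave turbulence: rapidly rotating flows.
\newblock {\em New J. Phys.}, 6:73, 2004.

\bibitem{CheEtAl2006}
J.-Y. Chemin, B.~Desjardins, I.~Gallagher, and E.~Grenier.
\newblock {\em Mathematical geophysics}.
\newblock Oxford University Press, 2006.

\bibitem{CoiMey1978}
R.~Coifman and Y.~Meyer.
\newblock Commutateurs d'int\'egrales singuli\`eres et op\'erateurs multilin\'eaires.
\newblock {\em Ann. Inst. Fourier}, 28(3):177--202, 1978.

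\bibitem{ColGer2019}
C.~Collot and P.~Germain.
\newblock On the derivation of the homogeneous kinetic wave equation.
\newblock {\em arXiv:1912.10368}, 2019.

\bibitem{Dal2008}
A.-L. Dalibard.
\newblock Asymptotic behaviour of a rapidly rotating fluid with random stationary surface stress.
\newblock {\em arXiv:0803.0396}, 2008.

\bibitem{Dav1951}
H.~Davenport.
\newblock On a principle of Lipschitz.
\newblock {\em J. London Math. Soc.}, 26:179--183, 1951.

\bibitem{DenHan2021}
Y.~Deng and Z.~Hani.
\newblock On the derivation of the wave kinetic equation for NLS.
\newblock {\em Forum Math. Pi}, 9:e6, 2021.

\bibitem{DenHan2023}
Y.~Deng and Z.~Hani.
\newblock Full derivation of the wave kinetic equation.
\newblock {\em Invent. Math.}, 233:543--724, 2023.

\bibitem{DenIonPus2025}
Y.~Deng, A.~D. Ionescu, and F.~Pusateri.
\newblock On the wave turbulence theory of 2D gravity waves, II: propagation of randomness.
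\newblock Preprint, 2025.

\bibitem{EmbMaj1996}
P.~F. Embid and A.~J. Majda.
\newblock Averaging over fast gravity waves for geophysical flows with arbitrary potential vorticity.
\newblock {\em Comm. Partial Differential Equations}, 21:619--658, 1996.

\bibitem{FlaMah2012}
F.~Flandoli and A.~Mahalov.
\newblock Stochastic three-dimensional rotating Navier--Stokes equations: averaging, convergence and regularity.
\newblock {\em Arch. Ration. Mech. Anal.}, 205:195--237, 2012.

\bibitem{Gal2003}
S.~Galtier.
\newblock Weak inertial-wave turbulence theory.
\newblock {\em Phys. Rev. E}, 68:015301, 2003.

\bibitem{Gre1997}
E.~Grenier.
\newblock Oscillatory perturbations of the Navier--Stokes equations.
\newblock {\em J. Math. Pures Appl.}, 76:477--498, 1997.

\bibitem{GuoPauWid2023}
Y.~Guo, B.~Pausader, and K.~Widmayer.
\newblock Global axisymmetric Euler flows with rotation.
\newblock {\em Invent. Math.}, 231:169--262, 2023.

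\bibitem{HofLeaNil2019}
M.~Hofmanov\'a, J.-M. Leahy, and T.~Nilssen.
\newblock On the Navier--Stokes equation perturbed by rough transport noise.
\newblock {\em J. Evol. Equ.}, 19:203--247, 2019.

\bibitem{KohLeeTak2014}
Y.~Koh, S.~Lee, and R.~Takada.
\newblock Strichartz estimates for the Euler equations in the rotational framework.
\newblock {\em J. Differential Equations}, 256:707--744, 2014.

\bibitem{KukMai2014}
S.~Kuksin and A.~Maiocchi.
\newblock The limit of small Rossby numbers for randomly forced quasi-geostrophic equation on $\beta$-plane.
\newblock {\em arXiv:1409.0652}, 2014.

\bibitem{LedTal1991}
M.~Ledoux and M.~Talagrand.
\newblock {\em Probability in Banach spaces}.
\newblock Springer-Verlag, 1991.

\bibitem{Ma2022}
X.~Ma.
\newblock Almost sharp wave kinetic theory of multidimensional KdV type equations with $d\geq3$.
\newblock Preprint, 2022.

\bibitem{MajBer2002}
A.~J. Majda and A.~L. Bertozzi.
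\newblock {\em Vorticity and incompressible flow}.
\newblock Cambridge University Press, 2002.

\bibitem{Pis1986}
G.~Pisier.
\newblock Probabilistic methods in the geometry of Banach spaces.
\newblock In {\em Probability and analysis}, volume 1206 of {\em Lecture Notes in Math.}, pages 167--241. Springer-Verlag, 1986.

\bibitem{Tay1991}
M.~E. Taylor.
\newblock {\em Pseudodifferential operators and nonlinear PDE}.
\newblock Birkh\"auser, 1991.

\bibitem{Tro2015}
J.~A. Tropp.
\newblock An introduction to matrix concentration inequalities.
\newblock {\em Found. Trends Mach. Learn.}, 8:1--230, 2015.

\bibitem{You1936}
L.~C. Young.
\newblock An inequality of the H\"older type, connected with Stieltjes integration.
\newblock {\em Acta Math.}, 67:251--282, 1936.

\bibitem{Zho1995}
Y.~Zhou.
\newblock A phenomenological treatment of rotating turbulence.
\newblock {\em Phys. Fluids}, 7:2092--2094, 1995.

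\end{thebibliography}

\end{document}
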